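\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand\eset{\varnothing}
\newcommand\setm{\setminus}
\newcommand\Latb{\operatorname{Lat}^{\mathrm b}}
\newcommand\Lin{\operatorname{Lin}}
\newcommand\vol{\operatorname{vol}}
\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cR{\mathcal R}
\newcommand\fW{\mathfrak W}
\newcommand\one{\mathbf 1}

\begin{document}

\begin{center}
\large\textsc{Lattice Points in Orthotopes:\\ the Exact Threshold, Pieces, and Period}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
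\end{center}
\vskip20pt

{\small
{\sc Abstract.}
A \emph{weighted gain graph}, for us, is a graph with a vector of $\bbZ^d$ on each oriented edge and a list of colors from $\bbZ^d$ at each vertex. Forge and Zaslavsky showed that, if each list is a cofinite subset of an orthant, then the number of proper colorations below given upper bounds is a piecewise polynomial in those bounds, with an explicit formula once the bounds are large. For $d=1$ this counts the lattice points of an orthotope that avoid an affinographic arrangement.

We put their theorem in sharp form. We find the exact threshold for the formula, which settles a question they left open: their bound is best possible for $d=1$ but not for $d\ge2$. We find the exact pieces; for an ordinary graph they are the normal cones of the graph associahedron. We characterize the semigroups of lists for which the count is always a piecewise polynomial.

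For an arbitrary rational arrangement we determine all periods of the orthotope count, and thus exactly which arrangements give a piecewise polynomial. For hyperplane arrangements we also determine the walls.
\par}

\tableofcontents

\section{Introduction}\label{intro}

An \emph{orthotope} is a product of closed intervals. A hyperplane is \emph{affinographic} if it has an equation $x_j=x_i+a$ with $i\ne j$ and $a\in\bbZ$. Given a finite set of such hyperplanes in $\bbR^n$, let $\chi(m)$ be the number of lattice points of $[0,m_1]\times\dots\times[0,m_n]$ that lie on none of them. We record the hyperplanes in a graph $\Phi$, where $x_j=x_i+a$ is an edge with \emph{gain} $a$ from $v_i$ to $v_j$ and gain $-a$ in the other direction. Gains add along paths. Forge and Zaslavsky \cite[Theorems 1.1 and 5.15]{FZ}, extending their result for cubes \cite{SOA}, proved that
\begin{equation}\label{E:FZ}
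\chi(m)=\sum_{B\in\Latb\Phi}\mu(B)\prod_{C}\Big(1+\min_{v_i,v_j\in C}\big[m_i-\phi(C_{ji})\big]\Big)^+ .
\end{equation}
Here $B$ runs over the edge sets that correspond to flats of the arrangement, $\mu$ is the M\"obius function, $C$ runs over the components of $B$, $\phi(C_{ji})$ is the gain of a path in $C$ from $v_j$ to $v_i$, and $y^+=\max(y,0)$.

Erasing the superscripts $+$ leaves a piecewise polynomial $p$ on $\bbR^n$ that equals $\chi$ when the $m_i$ are large. We ask exactly how large they must be, and exactly what the pieces are. Neither answer can be read off from \eqref{E:FZ}, because its terms alternate in sign.

\begin{thm}\label{T:intro}
Let $\alpha_i\ge0$ be the largest gain of a path that ends at $v_i$.
\begin{enumerate}
\item[(a)] For $a\in\bbZ^n$, we have $\chi(m)=p(m)$ for all integral $m\ge a$ if and only if $a_i\ge\alpha_i-1$ for every $i$. If one $m_i$ is fixed below $\alpha_i-1$ and the others range over $[0,R]$, then $\chi(m)\ne p(m)$ with only $O(R^{n-2})$ exceptions.
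\item[(b)] For each path $P$ from a vertex $v_i$ to another vertex $v_j$, remove from $\bbR^n$ the set
$$\{m: m_j=m_i+\phi(P_{ij}),\ \text{and } m_l\ge m_i+\phi(P_{il})\text{ for all }v_l\in P\}.$$
The components of what remains are convex, $p$ is a polynomial on each, and no two carry the same polynomial.
\end{enumerate}
\end{thm}

Sufficiency in part (a) is due to Forge and Zaslavsky. When every gain is zero, part (b) produces a familiar object.

\begin{cor}\label{C:graph}
Let $\chi_\Gamma(m_1,\dots,m_n)$ count the proper colorations of a simple graph $\Gamma$ in which $v_i$ receives a color from $\{0,\dots,m_i\}$. For $m\ge0$ its domains of polynomiality are precisely the maximal cones of the normal fan of the graph associahedron of $\Gamma$.
\end{cor}

The general theorem of \cite{FZ}, their Theorem 5.11, has gains and colors in $\bbZ^d$ and gives each vertex a list of colors that is cofinite in an orthant. After proving it the authors suggest that their lower bound on $m$ is necessary, but they leave that open. Our Theorems \ref{T:threshold} and \ref{T:pieces} give the exact threshold and pieces for every $d$ and for a wider class of lists, which includes all nonempty dual order ideals that are bounded below. The bound of \cite{FZ} is always exact when $d=1$. When $d\ge2$ it can be arbitrarily far from exact.

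It is also remarked in \cite{FZ} that the lists have to be cofinite. They do not, and we can say just how far the hypothesis may be relaxed. Call $H\subseteq\bbZ^d$ \emph{polyhedral} if it is a finite Boolean combination of rational half-spaces. Its \emph{limit} in a direction $u\in\bbZ^d$ is the set $H_u$ of all $x$ such that $x+su\in H$ for all large $s$. A linear subspace is \emph{regular} if it is the kernel of a totally unimodular matrix.

\begin{thm}\label{T:introlists}
Let $\fW$ be any family of subsets of $\bbZ^d$, each bounded below, that is closed under translation and intersection. The following are equivalent.
\begin{enumerate}
\item[(i)] For every gain graph with lists from $\fW$, the number of proper colorations below given upper bounds is a piecewise polynomial in the bounds.
\item[(ii)] Every $H\in\fW$ is polyhedral, and for each $u$ the translations that preserve $H_u$ span a regular subspace.
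\end{enumerate}
\end{thm}

There is a parallel question in geometry: which arrangements, besides the affinographic ones, give piecewise polynomial counts in orthotopes? Theorem \ref{T:period} answers it for all arrangements of rational affine subspaces by determining every period of the count. For a hyperplane arrangement with a common lattice point, the answer is that every flat must be parallel to a regular subspace. In general parallel flats can cancel each other's periodic terms, and the answer is a divisibility condition. Theorem \ref{T:walls} extends the description of the walls in Theorem \ref{T:intro}(b) to all rational hyperplane arrangements.

It is known that counts of this kind are piecewise \emph{quasi}polynomials, and that unimodularity removes the periodicity; see \cite{DM,St}, and \cite{DIV} for general semilinear sets in orthotopes. Beck and Zaslavsky \cite{BZ} bound the period when a fixed polytope, with an arrangement removed, is dilated. Beck et al.\ \cite{BCKSY} prove piecewise polynomiality for nowhere-zero flows in orthotopes. The jump of a single partition function across a wall is computed in \cite{BV}. What we add is chiefly on the side of necessity: we decide which thresholds, walls, and periods survive the inclusion and exclusion. The nearest results in that direction that we know concern other problems. They are the least period of the characteristic quasipolynomial of a central arrangement \cite{HTY} and the characterization of principally box-integer polyhedra by the regularity of their faces \cite{CGR}.

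\begin{exam}\label{X:small}
Take the two planes $x_1=x_2+2$ and $x_2=x_3+1$, and put $t_i=m_i+1$. Then
$$p=t_1t_2t_3-t_3\min(t_1-2,t_2)-t_1\min(t_2-1,t_3)+\min(t_1-3,t_2-1,t_3).$$
There are five pieces, and the threshold is $m\ge(2,0,-1)$. For $m_1=0$ and $m_2,m_3\ge0$ we find $\chi-p=1-m_3$. Thus exceptions below the threshold do occur, and the estimate $O(R^{n-2})$ cannot be improved in general.
\end{exam}

Two things are left undone. We bound the set of exceptions but do not describe it. Also, Theorem \ref{T:introlists} classifies families of lists; it does not say when a single graph with lists outside those families has a piecewise polynomial count.

Section \ref{defs} has the definitions and Section \ref{poly} the tools for handling periods. We treat coloring in Section \ref{coloring} and arrangements in Section \ref{arr}, and we end with ordinary graphs.

\section{Weighted gain graphs}\label{defs}

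Vectors are ordered componentwise, with meet $\wedge$ and join $\vee$. In $\bbZ^d$ we write $\langle m\rangle:=\{x:x\le m\}$, and an \emph{orthant} is a set $\langle h\rangle^*:=\{x:x\ge h\}$. The unit vectors are $e_k$ and the all-ones vector is $\one$. The indicator function of the lattice points of a set $X$ is $1_X$.

\subsection{Gains}

A \emph{gain graph} $\Phi$ is a finite graph on vertices $v_1,\dots,v_n$ in which each edge $e_{ij}$, oriented from $v_i$ to $v_j$, has a gain $\phi(e_{ij})\in\bbZ^d$ that changes sign with the orientation. Parallel edges are allowed. We exclude loops, since a loop either forbids every coloration or forbids none. Paths repeat no vertex and may have length zero.

A subgraph is \emph{balanced} if every circle in it has total gain $0$. In a connected balanced subgraph $C$, for instance a path, all paths from $v_i$ to $v_j$ have the same gain $\phi(C_{ij})$. The \emph{closure} of a balanced edge set is formed by adding each edge that completes a balanced circle. This changes neither the vertex sets of the components nor the values $\phi(C_{ij})$.

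Let $\Latb\Phi$ be the poset of closed, balanced edge sets and let $\mu(B):=\mu(\eset,B)$ be its M\"obius function. Let $c(B)$ be the number of components of $B$, isolated vertices included. The interval $[\eset,B]$ is a geometric lattice of rank $n-c(B)$, so by Rota's theorem \cite{Rota}
\begin{equation}\label{E:sign}
(-1)^{n-c(B)}\mu(B)>0 .
\end{equation}

\subsection{Weights}

The \emph{weight} of $v_i$ is a list $H_i\subseteq\bbZ^d$ that is bounded below. For $m=(m_1,\dots,m_n)\in(\bbZ^d)^n$, with coordinates $m_{ik}$, let $\chi(m)$ be the number of \emph{proper colorations} below $m$. These are the choices of $x_i\in H_i\cap\langle m_i\rangle$ such that $x_j\ne x_i+\phi(e_{ij})$ for every edge.

Put $f_H(y):=|H\cap\langle y\rangle|$. For a connected balanced subgraph $C$ with a base vertex $v_i$, define
$$H_C:=\bigcap_{v_j\in C}\big(H_j-\phi(C_{ij})\big),\qquad m_C:=\bigwedge_{v_j\in C}\big(m_j-\phi(C_{ij})\big).$$
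Moving the base to $v_j$ translates both $H_C$ and $m_C$ by $\phi(C_{ij})$. M\"obius inversion gives \cite[Proposition 5.6]{FZ}
\begin{equation}\label{E:mobius}
\chi(m)=\sum_{B\in\Latb\Phi}\mu(B)\prod_C f_{H_C}(m_C),
\end{equation}
where the product is over the components $C$ of $B$.

\section{Polyhedral functions}\label{poly}

All polyhedra and subspaces in this paper are rational. A function $g$ on $\bbZ^r$ is \emph{polyhedral} if there are finitely many integral linear forms $\lambda_j$ and integers $c_j$ such that $g(x)$ depends only on the signs ($+$, $0$, or $-$) of the numbers $\lambda_j(x)-c_j$. Equivalently, $g$ is a linear combination of indicator functions of polyhedra. Its \emph{orthotope sum} is
$$N_g(l,m):=\sum_{l\le x\le m}g(x)\qquad(l,m\in\bbZ^r).$$

\subsection{Periods}

A function $F$ on $\bbZ^r$ is a \emph{piecewise quasipolynomial with period $q$} if $\bbZ^r$ is covered by finitely many polyhedra $Q$ such that $F$ agrees with a polynomial on each set $Q\cap(a+q\bbZ^r)$. If $1$ is a period, $F$ is a \emph{piecewise polynomial}. (Some restriction on the pieces is needed. With arbitrary closed sets even $\lfloor m/2\rfloor$ would be a piecewise polynomial.) Having period $q$ is preserved by sums, products, and integral affine substitutions.

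We use two standard facts.

\begin{enumerate}
\item[(A)] \cite{DM,St}. Let $U$ be an integral matrix of full row rank whose kernel contains no nonnegative vector but $0$. Let $T(b)$ be the number of nonnegative integral solutions of $Uy=b$. Call $b$ \emph{singular} if it is a nonnegative combination of a nonspanning set of columns. Then $T$ is a piecewise quasipolynomial, and on each component of the set of nonsingular vectors it is a single quasipolynomial of degree at most $\dim\ker U$.
\item[(B)] Write $\nabla_\rho G(y):=G(y)-G(y-\rho)$. If a polyhedron $Q$ has a pointed recession cone with primitive edge vectors $\rho_1,\dots,\rho_k$, then $\nabla_{\rho_1}\cdots\nabla_{\rho_k}1_Q$ has finite support.
\end{enumerate}

Fact (B) is the rationality of the Hilbert series, applied to the finitely generated module that the lattice points of $Q$ span over a polynomial ring with variables of degrees $\rho_1,\dots,\rho_k$. Fact (A), with slack variables, shows that $N_g$ is a piecewise quasipolynomial whenever $g$ is polyhedral.

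\begin{lem}\label{L:ray}
Let $F$ be a piecewise quasipolynomial on $\bbZ^r$.
\begin{enumerate}
\item[(a)] It has period $q$ if and only if, for all $a,w\in\bbZ^r$, the function $s\mapsto F(a+sqw)$ is a polynomial for large integers $s$.
\item[(b)] If it is bounded and has period $1$, then it is polyhedral.
\end{enumerate}
\end{lem}

\begin{proof}
Necessity in (a) holds because a ray eventually stays in one piece.

For the rest we may assume that the recession cone of each piece $Q$ spans the direction space $L$ of the affine hull of $Q$. If it does not, some integral linear form is bounded and nonconstant on $Q$. We then replace $Q$ by finitely many level sets of that form, which have lower dimension, and repeat.

Assume the ray condition. Let $M$ be a period of the quasipolynomial on $Q$. Take lattice points $a$ and $a'=a+qw_0$ of $Q$, with $w_0$ integral, and let $f$ and $f'$ be the polynomials that belong to their classes modulo $M$. Let $w\equiv w_0\pmod M$ lie in the recession cone. For $s\ge0$, $F(a+sqw)$ equals $f(a+sqw)$ when $s\equiv0$ and $f'(a+sqw)$ when $s\equiv1\pmod M$. By the ray condition these two polynomials in $s$ coincide, so $f=f'$ at $a+qw$. Such vectors $w$ are Zariski dense in $L$. Hence $f=f'$ on $a+L$, and $F(a')=f(a')$. This proves (a).

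In (b), the polynomial on $Q$ is bounded, hence constant, along every lattice ray in $Q$. By the same density it is constant on $Q$.
\end{proof}

\subsection{Limits}

For polyhedral $g$ and $u\in\bbZ^r$, let $g_u(x)$ be the eventual value of $g(x+su)$ as $s\to\infty$. The \emph{limit} $g_u$ is polyhedral, being determined by the forms $\lambda_j$ that vanish on $u$, and it is invariant under translation by $u$. Taking limits commutes with sums, products, and translations.

Let $\Lin g$ be the real span of the integral vectors under whose translations $g$ is invariant. Then $g$ is invariant under every integral $w\in\Lin g$, because $s\mapsto g(x+sw)$ is both periodic and eventually constant. We apply these notions to sets through their indicator functions.

\begin{lem}\label{L:limit}
A period of $N_g$ is a period of $N_{g_u}$ for every $u$.
\end{lem}

\begin{proof}
We have $g(x)=g_u(x)$ if $\lambda_j(x)-c_j$ has the sign of $\lambda_j(u)$ whenever $\lambda_j(u)\neq0$. Given a ray of orthotopes $[l+sql',\,m+sqm']$, translate the $s$th one by $sqMu$. This does not change $N_{g_u}$. If $M$ is a large enough integer, then $g=g_u$ on the translated orthotopes for all $s\ge1$. Now apply Lemma \ref{L:ray}(a).
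\end{proof}

The next lemma says that the symmetries of a polyhedral set can be recognized in a finite window.

\begin{lem}\label{L:window}
For each polyhedral $K\subseteq\bbZ^r$ there is a finite $Y\subset\bbZ^r$ such that any $x\in\bbZ^r$ with $1_K(x+y)=1_K(y)$ for all $y\in Y$ lies in $\Lin K$.
\end{lem}

\begin{proof}
If not, there are lattice points $x_1,x_2,\ldots$ outside $\Lin K$ such that, for each $y$, $1_K(x_t+y)=1_K(y)$ for all large $t$. The translate $K-x_t$ differs from $K$ and depends only on the coset $x_t+\Lin K$, so no coset occurs infinitely often. Pass to a subsequence in which the cosets are distinct and each sequence $\lambda_j(x_t)$ is constant or tends to $\pm\infty$.

Put $w:=x_2-x_1\notin\Lin K$. The forms that are constant on the sequence vanish on $w$. So for any $y$, the points $x_t+y$ and $x_t+y+w$ have the same sign vector when $t$ is large. It follows that $1_K(y)=1_K(y+w)$ for all $y$, contrary to $w\notin\Lin K$.
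\end{proof}

\subsection{Denominators}

A \emph{base} of a linear subspace $L\subseteq\bbR^r$ is a set $I$ of coordinates such that the projection $L\to\bbR^I$ is bijective. The \emph{denominator} $\delta(L)$ is the least common denominator of all points of $L$ that are integral on some base. It is the lcm circuit imbalance of \cite{ENV}. By a theorem of Cederbaum, $\delta(L)=1$ if and only if $L$ is regular; see \cite[Section 3]{ENV}.

\begin{prop}\label{P:denom}
\begin{enumerate}
\item[(a)] If $g$ is polyhedral and $\delta(\Lin g_u)$ divides $q$ for every $u$, then $q$ is a period of $N_g$.
\item[(b)] If $X$ is a translate of $L$ by a lattice point, the periods of $N_{1_X}$ are exactly the multiples of $\delta(L)$.
\end{enumerate}
\end{prop}

The proof of (a) adapts the principle, familiar from Brion's theorem \cite{Brion}, that only vertices contribute to a generating function.

\begin{proof}
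(a) Fix a ray of orthotopes. Define $G(x,s):=g(x)$ if $s\ge0$ and $l+sql'\le x\le m+sqm'$, and $G(x,s):=0$ otherwise. By (B) there is a finite set $\cR$ of primitive vectors, each with positive last coordinate, such that $\big(\prod_{\rho\in\cR}\nabla_\rho\big)G$ has finite support. Choose $\cR$ minimal. It suffices to show that all the last coordinates are $1$. Then summing over $x$ shows that the $|\cR|$th difference of $s\mapsto\sum_xG(x,s)$ is eventually zero, and Lemma \ref{L:ray}(a) applies.

Let $\rho=(u,h)\in\cR$, and let $E$ be the product of the other difference operators. Then $EG$ has infinite support and vanishes for $s<0$, while $\nabla_\rho EG$ has finite support. So $EG$ is supported on finitely many lines parallel to $\rho$, and on one of them it is eventually a nonzero constant. Thus $(EG)_\rho=E(G_\rho)$ is nonzero and is supported on finitely many such lines. Consequently, every translation that preserves $G_\rho$ is parallel to $\rho$.

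Let $J$ be the set of $i$ for which $u_i$ equals $hql'_i$ or $hqm'_i$. Then $G_\rho(x,s)$ is $g_u(x)$ times a function of $s$ and the coordinates $x_i$, $i\in J$. So $G_\rho$ is preserved by $(w,0)$ for every integral $w\in L:=\Lin g_u$ that vanishes on $J$. Any such $w$ must be $0$, so $J$ contains a base of $L$. The point $u/(hq)$ lies in $L$ and is integral on $J$. As $\delta(L)$ divides $q$, the point $u/h$ is integral. Since $\rho$ is primitive, $h=1$.

(b) We may assume $X=L$. The limits of $1_L$ are $1_L$ and possibly $0$, so multiples of $\delta(L)$ are periods by (a). Conversely, let $q$ be a period and let $x\in L$ be integral on a base $I$. Choose an orthotope $O\ni x$ with integral vertices on which the coordinates in $I$ are constant. Then $L\cap sqO=\{sqx\}$. The number of lattice points in this set is eventually a polynomial in $s$ and equals $1$ infinitely often. Hence $sqx$ is integral for all large $s$, and so is $qx$.
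\end{proof}

\section{Coloring}\label{coloring}

\subsection{The possible lists}\label{lists}

We prove Theorem \ref{T:introlists} together with its extension to all periods.

\begin{thm}\label{T:lists}
Let $\fW$ be as in Theorem \ref{T:introlists}, and consider the functions $\chi$ of all gain graphs with weights in $\fW$.
\begin{enumerate}
\item[(a)] If they are all piecewise polynomials, every member of $\fW$ is polyhedral.
\item[(b)] Suppose every member of $\fW$ is polyhedral. Then $q$ is a period of all the functions $\chi$ if and only if $\delta(\Lin H_u)$ divides $q$ for all $H\in\fW$ and $u\in\bbZ^d$.
\end{enumerate}
\end{thm}

\begin{proof}
A single vertex of weight $H$ has $\chi=f_H$. Since $1_H=\nabla_{e_1}\cdots\nabla_{e_d}f_H$, part (a) follows from Lemma \ref{L:ray}(b).

Assume the divisibility condition in (b). If $h$ is a lower bound of $H\in\fW$, then $f_H(y)=N_{1_H}(h,y)$, which has period $q$ by Proposition \ref{P:denom}(a). In \eqref{E:mobius} each $H_C$ is in $\fW$, and $\bbR^{nd}$ is covered by finitely many polyhedra on which every $m_C$ is an integral affine function of $m$. So $\chi$ has period $q$.

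Conversely, suppose every $f_H$ has period $q$. Then so does every $N_{1_H}$, since for $l\le m$ it is an alternating sum of $2^d$ values of $f_H$ and otherwise it is $0$. Fix $H$ and $u$, and let $K:=H_u$. If $K=\eset$, then $\Lin K=\bbR^d$ has denominator $1$. Otherwise take $Y$ from Lemma \ref{L:window}, enlarged if necessary to meet $K$, and define
$$g(x):=\prod_{y\in Y\cap K}1_H(x+y)\prod_{y\in Y\setm K}\big(1-1_H(x+y)\big).$$
When expanded, $g$ is a linear combination of indicator functions of members of $\fW$. Hence $N_g$ has period $q$. By the choice of $Y$ we have $g_u=1_{\Lin K}$. Lemma \ref{L:limit} and Proposition \ref{P:denom}(b) now show that $\delta(\Lin K)$ divides $q$.
\end{proof}

\begin{exam}[Totally unimodular lists]
Fix a totally unimodular matrix with rows $\lambda_j$. Let $\fW$ consist of the Boolean combinations of half-spaces $\lambda_j(x)\le c$ that are bounded below. Given a limit $K$ of such a set, choose an integral $w\in\Lin K$ that is annihilated only by the rows that annihilate all of $\Lin K$. Then $K=K_w$ is determined by those rows, so $\Lin K$ is their kernel and is regular. Thus $\chi$ is always a piecewise polynomial. The lists may be finite sets, dual order ideals, the set of partitions $x_1\ge\dots\ge x_d\ge0$, or the set of nonnegative circulations on a digraph with $d$ arcs.
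\end{exam}

\subsection{The threshold}\label{threshold}

The pieces of \eqref{E:mobius} simplify for large $m$ when each $f_H$ is eventually a single polynomial. An \emph{axial flat} is a subset of $\bbZ^d$ defined by fixing one or more coordinates. Let $\fW_3$ be the class of sets obtained from an orthant by removing finitely many axial flats. It is closed under translation and intersection, and it contains the class $\fW_2$ of \cite{FZ}, where only points are removed.

It also contains every nonempty dual order ideal $H\subseteq\langle h\rangle^*$. By Dickson's lemma $H$ has finitely many minimal elements; let $b$ be their join. If $x\in\langle h\rangle^*\setm H$, then fixing those coordinates in which $x_k<b_k$ gives an axial flat through $x$ that misses $H$. Only finitely many flats arise in this way.

For $H\in\fW_3$ define $\tau(H)\in\bbZ^d$ by
$$\tau_k(H):=\max\{x_k: x\notin H,\ x+e_k\in H\}.$$
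By a \emph{multilinear} polynomial we mean one of degree at most $1$ in each variable.

\begin{lem}\label{L:onelist}
Let $H\in\fW_3$.
\begin{enumerate}
\item[(a)] For $y\ge\tau(H)$, $f_H(y)$ equals a multilinear polynomial $p_H(y)$ in which $y_1\cdots y_d$ has coefficient $1$.
\item[(b)] Fix $y_k=t<\tau_k(H)$ and let $y_l\ge\tau_l(H)$ for $l\ne k$. Then $f_H(y)-p_H(y)$ is a nonzero polynomial of degree at most $d-1$ in the $y_l$, and its terms of highest degree have positive coefficients.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $k$ and let $H^s\subseteq\bbZ^{d-1}$ be the section of $H$ at $x_k=s$. For large $s$ it is a fixed set $H^\infty$. Every $H^s$ is contained in $H^\infty$, because a removed flat that meets arbitrarily high sections does not restrict $x_k$. It follows that $\tau_k(H)$ is the largest $s$ with $H^s\ne H^\infty$.

Let $y'$ be $y$ without its $k$th coordinate. Then
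$$f_H(y)-f_H(y-e_k)=|H^{y_k}\cap\langle y'\rangle|.$$
So for every $y'$ the function $f_H$ is affine in $y_k$ when $y_k\ge\tau_k(H)$, with slope $|H^\infty\cap\langle y'\rangle|$. As this holds for each $k$, we get the multilinear polynomial $p_H$. Its top coefficient is the value of $\nabla_{e_1}\cdots\nabla_{e_d}f_H=1_H$ at large points, which is $1$.

In (b) the difference is multilinear in $y'$ for the same reason. Comparing slopes as $y_k$ descends from $\tau_k(H)$ to $t$ gives
$$f_H(y)-p_H(y)=\sum_{t<s\le\tau_k(H)}\big|(H^\infty\setm H^s)\cap\langle y'\rangle\big|,$$
which is positive for all large $y'$. To see that a monomial of highest degree has a positive coefficient, let its variables tend to infinity together while the others stay at fixed large values.
\end{proof}

For the rest of this section all weights are in $\fW_3$. Define, for $m\in\bbR^{nd}$,
\begin{equation}\label{E:p}
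p(m):=\sum_{B\in\Latb\Phi}\mu(B)\prod_Cp_{H_C}(m_C).
\end{equation}
For weights in $\fW_2$ this is the function $p$ of \cite[Theorem 5.11]{FZ}, read as in the worked example that follows that theorem: an excluded color is subtracted only when it lies in the orthant common to the whole component. Define also
$$\tau_i:=\bigvee_P\tau(H_P)\in\bbZ^d,$$
where $P$ runs over the paths that start at $v_i$, with $v_i$ as base.

\begin{thm}\label{T:threshold}
\begin{enumerate}
\item[(a)] If $m_i\ge\tau_i$ for all $i$, then $\chi(m)=p(m)$.
\item[(b)] Fix $m_{ik}=t<\tau_{ik}$ and let the other $nd-1$ coordinates range over the integers in $[0,R]$. Then $\chi(m)=p(m)$ at only $O(R^{nd-2})$ of these points (at none, if $nd=1$).
\end{enumerate}
Hence $\chi=p$ throughout an orthant $m\ge a$ if and only if $a_i\ge\tau_i$ for all $i$.
\end{thm}

\begin{proof}
(a) Let $C$ be a connected balanced subgraph based at $v_i$. Suppose $x\notin H_C$ and $x+e_k\in H_C$. Then $x+\phi(C_{ij})\notin H_j$ for some $v_j\in C$. A path $P$ in $C$ from $v_i$ to $v_j$ has $x\notin H_P$ and $x+e_k\in H_P$. Therefore $\tau(H_C)\le\tau_i$. Applying this with the base moved to any $v_j\in C$ gives $\tau(H_C)+\phi(C_{ij})\le\tau_j\le m_j$. So $m_C\ge\tau(H_C)$, and \eqref{E:mobius} and \eqref{E:p} agree term by term.

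(b) After discarding $O(R^{nd-2})$ points we may assume that the free coordinates exceed any constant we choose. Then $f_{H_C}(m_C)=p_{H_C}(m_C)$ for every $C$ that does not contain $v_i$. For $B\in\Latb\Phi$ let $D$ be the component that contains $v_i$, based at $v_i$. The $k$th coordinate of $m_D$ is $t$ and the others are large. Call $B$ \emph{defective} if $t<\tau_k(H_D)$. Then
\begin{equation}\label{E:error}
\chi(m)-p(m)=\sum_{B\text{ defective}}\mu(B)\,\big[f_{H_D}(m_D)-p_{H_D}(m_D)\big]\prod_{C\ne D}p_{H_C}(m_C).
\end{equation}
There is at least one defective set, namely the closure of a path $P$ from $v_i$ with $\tau_k(H_P)=\tau_{ik}$.

Sort the points $m$ into finitely many classes according to which vertex attains each minimum in each $m_C$, breaking ties by index. On a class, every coordinate of every $m_C$ is one variable plus a constant, apart from the coordinate $t$. Within one term of \eqref{E:error} these variables are distinct. By Lemma \ref{L:onelist} and \eqref{E:sign}, the term of $B$ is therefore a nonzero polynomial whose degree lies between $dc(B)-d$ and $dc(B)-1$, and whose coefficients of highest degree have sign $(-1)^{n-c(B)}$.

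These ranges of degree are disjoint for different values of $c(B)$. So the terms of greatest degree all have the same $c(B)$ and cannot cancel. Thus $\chi-p$ is given on each class by a nonzero polynomial in $nd-1$ variables, which has $O(R^{nd-2})$ integral zeros in $[0,R]^{nd-1}$.
\end{proof}

For weights in $\fW_2$ the bound of \cite{FZ} is $m_i\ge\bigvee_j\big(\tau(H_j)+\alpha_{ji}\big)$, where $\alpha_{ji}$ is the join of the gains of the paths from $v_j$ to $v_i$. Since $\tau(H\cap H')\le\tau(H)\vee\tau(H')$, that bound is at least $\tau_i$. When $d=1$ we have $\tau(H)=\max(\bbZ\setm H)$ and the inequality is an equality. Hence:

\begin{cor}\label{C:d1}
For $d=1$ the bound of Forge and Zaslavsky is the exact threshold, for every gain graph and all weights in $\fW_2$.
\end{cor}

\begin{exam}[The bound is not exact for $d\ge2$]
Join $v_1$ and $v_2$ by one edge of gain $0\in\bbZ^2$. Let $H_1=\langle(0,0)\rangle^*\setm\{(0,c)\}$ with $c\ge0$, and let $H_2=\langle(1,0)\rangle^*$. Since $H_2\subseteq H_1$, we have $\tau_1=(0,c)$ and $\tau_2=(0,-1)$. The bound of \cite{FZ} is $(0,c)$ at both vertices. Appending zero coordinates to all the data gives an example for any larger $d$.
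\end{exam}

\subsection{The pieces}\label{pieces}

For a path $P$ from $v_i$ to $v_j\ne v_i$ and an index $k\le d$, the \emph{wall} $Z(P,k)$ is the set of $m\in\bbR^{nd}$ such that
$$m_{lk}\ge m_{ik}+\phi(P_{il})_k\ \text{ for all }v_l\in P,\ \text{ with equality for }l=j.$$
The \emph{chambers} are the components of the complement of the union of the walls.

\begin{thm}\label{T:pieces}
\begin{enumerate}
\item[(a)] Each chamber is convex, $p$ is a polynomial on it, and different chambers carry different polynomials.
\item[(b)] Let $m\in\bbZ^{nd}$. The central second difference of $\chi$ in the variable $m_{ik}$, taken at $m+s\one$, is nonzero for all large $s$ if $m$ lies on a wall $Z(P,k)$ with $P$ starting at $v_i$. Otherwise it is zero for all large $s$.
\end{enumerate}
\end{thm}

Part (b) shows that the walls can be seen in the lattice-point count itself, and not only in its extension to real arguments.

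\begin{proof}
(a) Consider the components $C$ of closed, balanced sets. If the minimum that defines a coordinate of some $m_C$ is attained at two vertices, then $m$ is on the wall of a path in $C$ that joins them. Conversely, if $m\in Z(P,k)$, there is such a tie in the closure of $P$. So the complement of the walls is partitioned according to the unique minimizing vertex for each $C$ and $k$. The parts are defined by strict linear inequalities. Being open and convex, they are the chambers.

On a chamber $\sigma$ each $m_C$ agrees with an affine function $m_C^\sigma$, and \eqref{E:p} becomes a polynomial $p_\sigma$. Let $\sigma'$ be another chamber and fix $m\in\sigma$. Then $m_C^{\sigma'}\ge m_C^\sigma$ for every $C$, and equality fails for some $C$. Let $\gamma(B)\ge0$ be the sum of all coordinates of $m_C^{\sigma'}-m_C^\sigma$ over the components of $B$. By Lemma \ref{L:onelist}(a),
$$p_H(y+s\one)=s^d+(y_1+\dots+y_d+b_H)s^{d-1}+\cdots$$
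for a constant $b_H$. So $B$ contributes nothing to $p_{\sigma'}(m+s\one)-p_\sigma(m+s\one)$ if $\gamma(B)=0$, and otherwise it contributes a polynomial in $s$ with leading term $\mu(B)\gamma(B)s^{dc(B)-1}$. By \eqref{E:sign} the leading terms of greatest degree have one sign. Hence $p_{\sigma'}\ne p_\sigma$.

(b) For large $s$ we may replace $\chi$ by $p$. Let $D$ be the component of $B$ that contains $v_i$, based at $v_i$. The $k$th coordinate of $m_D$ is $\min(m_{ik},b)$, where $b\in\bbZ\cup\{\infty\}$ does not involve $m_{ik}$. Its central second difference is $-1$ if $b=m_{ik}$ and $0$ otherwise. The term of $B$ is affine in that coordinate. So $B$ contributes a polynomial with leading term $-\mu(B)s^{dc(B)-1}$ if $b=m_{ik}$, and nothing otherwise. Some $B$ has $b=m_{ik}$ exactly when $m$ is on a wall of the stated kind, and \eqref{E:sign} again prevents cancellation.
\end{proof}

\section{Arrangements}\label{arr}

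\subsection{Affinographic hyperplanes}

\begin{proof}[Proof of Theorem \ref{T:intro}]
Take $d=1$ and all $H_i=\bbZ_{\ge0}$. The proper colorations are the lattice points to be counted, and \eqref{E:mobius} becomes \eqref{E:FZ}. For a path $P$ from $v_i$ we have $\tau(H_P)=\max_{v_j\in P}\phi(P_{ji})-1$, so $\tau_i=\alpha_i-1$. Apply Theorems \ref{T:threshold} and \ref{T:pieces}.
\end{proof}

\subsection{The periods of an arbitrary arrangement}\label{periods}

Let $\cA$ be a finite set of proper affine subspaces of $\bbR^n$. Let $N_\cA(l,m)$ be the number of lattice points of the orthotope $[l,m]$ that lie in none of them; both corners now vary. The \emph{flats} are the nonempty intersections of subsets of $\cA$, including $\bbR^n$. Order them by reverse inclusion and put $\mu(X):=\mu(\bbR^n,X)$. For a linear subspace $L$, define
$$g^L:=\sum_X\mu(X)1_X,$$
summed over the flats that are translates of $L$. The indicator function of the complement of $\cA$ is $g:=\sum_Lg^L$, so $N_\cA=N_g$.

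\begin{lem}\label{L:split}
A number is a period of $N_\cA$ if and only if it is a period of every $N_{g^L}$.
\end{lem}

\begin{proof}
Sufficiency is clear. For necessity, choose an integral $u\in L$ that lies in the direction space of a flat only when all of $L$ does. Then $g_u=\sum_{L'\supseteq L}g^{L'}$. Use Lemma \ref{L:limit} and descending induction on $\dim L$.
\end{proof}

Fix $L$. Let $\Lambda$ be the lattice $\bbZ^n/(L\cap\bbZ^n)$ and let $a_i\in\Lambda$ be the image of $e_i$. We write the group ring $\bbC[\Lambda]$ with basis elements $z^a$. A translate of $L$ that contains a lattice point can be regarded as an element of $\Lambda$. Summing over the flats of that kind, put
$$\nu_L:=\sum_X\mu(X)z^X\in\bbC[\Lambda].$$
For $S\subseteq[n]:=\{1,\dots,n\}$, let $\Lambda_S$ be the set of elements of $\Lambda$ in the real span of $\{a_i:i\in S\}$. The \emph{rank} of $S$ is that of $\Lambda_S$. Define
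$$y_S:=\prod_{i\in S}(1-z^{a_i}),$$
and let $I_S$ be the ideal generated by all $y_{S\setm S'}$ such that $S'\subset S$ has smaller rank than $S$. This is the ideal of the difference equations of Dahmen and Micchelli \cite{DM}.

\begin{thm}\label{T:period}
A positive integer $q$ is a period of $N_\cA$ if and only if, for every direction space $L$ of a flat, every $S\subseteq[n]$, and every $w\in\Lambda_S$,
\begin{equation}\label{E:crit}
(1-z^{qw})^\kappa\,\nu_L\in I_S\quad\text{for all large }\kappa .
\end{equation}
In particular, $N_\cA$ is a piecewise polynomial if and only if this holds with $q=1$.
\end{thm}

It is enough to test $w$ in a basis of $\Lambda_S$, so there are only finitely many conditions.

The proof needs a lemma in which $\Lambda$ may be any finitely generated abelian group and the $a_i$ any elements of infinite order. We identify a function $F$ on $\Lambda$ with the series $\sum_bF(b)z^b$. Let $\xi:\Lambda\to\bbR$ be a homomorphism that vanishes on no $a_i$. Expand $1/(1-z^{a_i})$ as $\sum_{j\ge0}z^{ja_i}$ if $\xi(a_i)>0$, and as $-\sum_{j<0}z^{ja_i}$ if $\xi(a_i)<0$. Let $T_S^\xi$ be the product of these series over $i\in S$. It depends only on the signs of the $\xi(a_i)$, it is supported on $\Lambda_S$, and
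\begin{equation}\label{E:T}
y_{S\setm S'}T_S^\xi=T_{S'}^\xi\qquad\text{for }S'\subseteq S.
\end{equation}
Call a function \emph{thin} if the image of its support in $\Lambda\otimes\bbR$ lies in finitely many affine hyperplanes. When $\Lambda$ is finite, thin means zero.

The lemma is a dual form of the known fact that the solutions of the Dahmen--Micchelli equations are generated by local pieces of partition functions; compare \cite{DM,DPV}. We include a proof by deletion and contraction, the method used in that theory.

\begin{lem}\label{L:thin}
Suppose $\Lambda_S=\Lambda$ and $\nu\in\bbC[\Lambda]$. If $\nu T_S^\xi$ is thin for every $\xi$, then $\nu\in I_S$.
\end{lem}

\begin{proof}
We use induction on $|S|$. If $S=\eset$, then $\Lambda$ is finite and $\nu=0$. Otherwise choose $i\in S$, write $a=a_i$, let $A$ be the set of $j\in S$ with $a_j$ parallel to $a$, and let $S_0:=S\setm A$. In $\bar\Lambda:=\Lambda/\bbZ a$ the images of the $a_j$, $j\in S_0$, have infinite order and full rank.

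Let $\xi$ be a homomorphism on $\bar\Lambda$ that vanishes on none of these images. Lift it to $\Lambda$ and perturb it slightly to $\xi^+$ and $\xi^-$, which are positive and negative on $a$. Then
$$y_{A\setm i}\,\nu\,\big(T_S^{\xi^+}-T_S^{\xi^-}\big)=\nu\,T_{S_0}^\xi\sum_{j\in\bbZ}z^{ja}.$$
The left side is thin. The right side is the pullback of the function $\bar\nu T_{S_0}^\xi$ on $\bar\Lambda$, where $\bar\nu$ is the image of $\nu$. A coset of $\bbZ a$ that is covered by finitely many hyperplanes lies in one of them, which is parallel to $a$. Hence $\bar\nu T_{S_0}^\xi$ is thin on $\bar\Lambda$.

By induction $\bar\nu$ is in the ideal of $S_0$ in $\bbC[\bar\Lambda]$. A generator $y_{S_0\setm S'}$ of that ideal is the image of $y_{S\setm(S'\cup A)}\in I_S$. So
$$\nu=\nu_1+(1-z^a)\nu_2\quad\text{with }\nu_1\in I_S.$$
If $S\setm i$ has smaller rank than $S$, then $1-z^a\in I_S$ and we are done. If not, observe that $\nu_1T_S^\xi$ is thin by \eqref{E:T}. So $\nu_2T_{S\setm i}^\xi=(\nu-\nu_1)T_S^\xi$ is thin for every $\xi$, and by induction $\nu_2\in I_{S\setm i}$. Finally, $(1-z^a)I_{S\setm i}\subseteq I_S$.
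\end{proof}

\begin{proof}[Proof of Theorem \ref{T:period}]
By Lemma \ref{L:split} we may fix $L$ and study $N:=N_{g^L}$. Write $\nu=\nu_L$. A coordinate with $a_i=0$ only multiplies $N$ by $(m_i-l_i+1)^+$. It affects neither the periods nor the ideals, so we discard such coordinates. If none remain there is nothing to prove. Put $T^\xi:=T_{[n]}^\xi$; by (A), $\nu T^\xi$ is a piecewise quasipolynomial on $\Lambda$.

First we show that $q$ is a period of $N$ if and only if it is a period of every $\nu T^\xi$. Up to a sign that depends only on $\xi$, the value of $\nu T^\xi$ at the image of $m\in\bbZ^n$ is the sum of $g^L(x)$ over the region
$$x_i\le m_i\ \text{ if }\xi(a_i)>0,\qquad x_i>m_i\ \text{ if }\xi(a_i)<0.$$
For $l\le m$, therefore, $N(l,m)$ is an alternating sum of the values of $\nu T^\xi$ at the $2^n$ points with coordinates $m_i$ or $l_i-1$. That gives one implication. For the other, let $m$ move along a ray $m_0+sqm'$. If $x$ is in the region and in a flat $X$ parallel to $L$, then
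$$\sum_i|m_i-x_i|\,|\xi(a_i)|=\xi(m)-\xi(X)=O(s).$$
So for large $s$ the sum over the region equals $N$ on a ray of orthotopes with sides of length $sqM$, where $M$ is a large constant. Lemma \ref{L:ray}(a) gives the implication.

\emph{Necessity.} Let $q$ be a period and let $0\ne w\in\Lambda_S$. By \eqref{E:T}, $\nu T_S^\xi$ has period $q$. Write $\nu=\sum_cz^c\nu_c$, where $c$ runs over coset representatives of $\Lambda_S$ and $\nu_c\in\bbC[\Lambda_S]$. Restriction to a coset shows that $\nu_cT_S^\xi$ has period $q$ on $\Lambda_S$. If $\kappa$ exceeds the degrees of its polynomials, then $(1-z^{qw})^\kappa\nu_cT_S^\xi$ vanishes except within a bounded distance of the hyperplanes that define the pieces. So it is thin on $\Lambda_S$. This holds for every sign pattern on $S$, since each is realized by a generic $\xi$ on $\Lambda$. Lemma \ref{L:thin} gives $(1-z^{qw})^\kappa\nu_c\in I_S$ for each $c$, and \eqref{E:crit} follows.

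\emph{Sufficiency.} Fix $0\ne w\in\Lambda$. Choose $\kappa$ so that $\nu':=(1-z^{qw})^\kappa\nu$ lies in $I_S$ whenever $w\in\Lambda_S$. Call $S$ \emph{closed} if it contains every $i$ with $a_i\in\Lambda_S$. Let $J_k$ be the ideal generated by the $y_{[n]\setm S}$ for which $S$ is closed and either $S$ has rank at most $k$ or $w\notin\Lambda_S$. When $k$ is the rank of $\Lambda$, this is the whole ring. We show by descending induction that $\nu'\in J_0$.

Suppose $k\ge1$ and $\nu'=\sum_Sc_S\,y_{[n]\setm S}$, summed over the generators of $J_k$. Consider a set $S$ in the sum that has rank $k$ and $w\in\Lambda_S$. No other set $S'$ in the sum contains $S$. As $S'$ is closed, $S\cap S'$ has smaller rank than $S$, so $y_{[n]\setm S'}\in I_S$. Since $\nu'\in I_S$ as well, we get $c_S\,y_{[n]\setm S}\in I_S$.

The ring $\bbC[\Lambda]/I_S$ is graded by the torsion-free group $\Lambda/\Lambda_S$, in which $a_i\ne0$ for $i\notin S$. Hence $1-z^{a_i}$ is not a zero divisor in it, and we conclude that $c_S\in I_S$. Now $I_S$ is generated by the $y_{S\setm S''}$ with $S''\subset S$ closed and of smaller rank, so $c_S\,y_{[n]\setm S}\in J_{k-1}$. The remaining terms of $\nu'$ are in $J_{k-1}$ by definition. This completes the induction.

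Every generator of $J_0$ has $w\notin\Lambda_S$. By \eqref{E:T}, then, $\nu'T^\xi$ is supported on finitely many cosets of lattices $\Lambda_S$ that do not contain $w$. A ray $b+sqw$ meets each such coset at most once. So the $\kappa$th difference of $\nu T^\xi$ along the ray is eventually zero, and $q$ is a period by Lemma \ref{L:ray}(a).
\end{proof}

Two extreme cases are worth stating.

\begin{cor}\label{C:centered}
Let $\cA$ be a hyperplane arrangement in which no flat is a translate of another; for instance, let the hyperplanes have a common point. The least period of $N_\cA$ is the least common multiple of the denominators $\delta(L)$ of the direction spaces of the flats that contain lattice points.
\end{cor}

\begin{proof}
Each $g^L$ is a single term $\mu(X)1_X$, and $\mu(X)\ne0$ by Rota's theorem. Apply Lemma \ref{L:split} and Proposition \ref{P:denom}(b).
\end{proof}

\begin{cor}\label{C:parallel}
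Let $\cA$ consist of the hyperplanes $a_1x_1+\dots+a_nx_n=c$ for $c$ in a finite set $E\subset\bbZ$, where the $a_i$ are integers with greatest common divisor $1$. Then $N_\cA$ is a piecewise polynomial if and only if
$$\prod_{a_i\ne0}\big(1+z+\dots+z^{|a_i|-1}\big)\quad\text{divides}\quad\sum_{c\in E}z^c$$
in the ring of Laurent polynomials.
\end{cor}

\begin{proof}
Here $\Lambda=\bbZ$ and $\nu_L=-\sum_{c\in E}z^c$. Among the ideals $I_S$ with $S$ of rank $1$, the smallest is generated by $\prod_{a_i\ne0}(1-z^{a_i})$.
\end{proof}

For example, the line $x_2=2x_1$ gives period $2$, but together with $x_2=2x_1+1$ it gives a piecewise polynomial.

\subsection{The walls of a hyperplane arrangement}\label{walls}

Now let $\cA$ consist of hyperplanes, and consider real orthotopes $[l,m]$ with all $l_i<m_i$. Take a flat $X$, a minimal set $S$ of coordinates that is linearly dependent on the direction space of $X$, and for each $i\in S$ a choice $b_i$ of one of the two bounds $l_i$, $m_i$. The corresponding \emph{wall} is the set of $(l,m)$ for which some $x\in X\cap[l,m]$ has $x_i=b_i$ for all $i\in S$. It is a convex polyhedral set of dimension $2n-1$. Thus an orthotope lies on a wall just when one of its faces meets a flat nontransversely. The \emph{chambers} are the components of the complement of the walls.

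A chamber may contain too few lattice points to determine a quasipolynomial. For that reason we count for all the dilates $t\cA$, $t=1,2,\dots$, at once. If the hyperplanes pass through the origin, $t$ plays no part.

\begin{thm}\label{T:walls}
For each chamber $\sigma$ there is a unique quasipolynomial in $(l,m,t)$ that equals $N_{t\cA}(l,m)$ whenever $(l,m)/t\in\sigma$. The quasipolynomials on the two sides of any wall, near a general point of it, are different.
\end{thm}

\begin{proof}
We have $N_{t\cA}(l,m)=\sum_X\mu(X)F_X(l,m,t)$, where $F_X$ counts the lattice points of $tX\cap[l,m]$. Write $X=\{x:Ux=c\}$ with $U$ and $c$ integral and $U$ of full row rank. Then $F_X$ counts the nonnegative integral solutions of
$$y+y'=m-l,\qquad Uy=tc-Ul.$$
A set of columns of this system spans just when the complementary variables are independent on its kernel. So the right side is singular, in the sense of (A), exactly when $(l,m)/t$ is on a wall of $X$. On a connected set that avoids the walls of $X$, therefore, $F_X$ is one quasipolynomial of degree at most $\dim X$. This proves existence. Uniqueness holds because the cone over $\sigma$ is open.

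Scaling $(l,m,t)$ by large, sufficiently divisible integers shows that the constituent of $F_X$ for the zero residue class has homogeneous part of degree $\dim X$ equal to $\vol(tX\cap[l,m])$. Here volume is taken in dimension $\dim X$, relative to the lattice.

Let $\omega$ be a rational point of a wall that lies on only one of the hyperplanes spanned by walls, say $\Pi$, and on the relative boundary of no wall. Suppose the quasipolynomials on the two sides of $\Pi$ near $\omega$ are equal. Flats with no wall through $\omega$ contribute equally on both sides. Let $r$ be the largest dimension of the other flats, and let $\mathcal X$ be the set of those of dimension $r$. Their M\"obius values are nonzero and have one sign. Comparing parts of degree $r$, we find that
$$V(l,m):=\sum_{X\in\mathcal X}|\mu(X)|\vol(X\cap[l,m])$$
agrees with a single polynomial at the rational points near $\omega$ and off $\Pi$.

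Take a wall through $\omega$ with data $X\in\mathcal X$, $S$, and $(b_i)$. Move each $b_i$ to $b_i\pm\epsilon\theta_i$, where $\epsilon$ is a small positive rational and the positive rationals $\theta_i$ are chosen so that all $2^{|S|}$ resulting points are off $\Pi$. The alternating sum of $V$ over these points is a mixed difference of a polynomial, so it is $O(\epsilon^{|S|})$.

On the other hand, up to sign that sum equals $\sum_{X'\in\mathcal X}|\mu(X')|\vol(X'\cap O_\epsilon)$. Here $O_\epsilon$ is obtained from $[l,m]$ by replacing the $i$th side, for $i\in S$, with a half-open interval of radius $\epsilon\theta_i$ about $b_i$. Since $\omega$ is in the relative interior of the wall, some $x\in X$ has $x_i=b_i$ for $i\in S$ and $l_j<x_j<m_j$ for $j\notin S$. The coordinates in $S$ have rank $|S|-1$ on $X$. Hence $\vol(X\cap O_\epsilon)$ is at least a positive constant times $\epsilon^{|S|-1}$. The other terms are nonnegative, so we have a contradiction.
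\end{proof}

\section{Graphs without gains}\label{ordinary}

An ordinary graph $\Gamma$ is a gain graph whose gains are all $0$. Its \emph{graph associahedron}, introduced by Carr and Devadoss \cite{CD}, was realized by Postnikov \cite{Post} as the Minkowski sum of the simplices $\Delta_W:=\operatorname{conv}\{e_i:v_i\in W\}$ over the vertex sets $W$ that induce connected subgraphs. We use inner normal cones.

\begin{proof}[Proof of Corollary \ref{C:graph}]
Every $\alpha_i$ is $0$, so $\chi_\Gamma=p$ for all $m\ge0$. By the proof of Theorem \ref{T:pieces}, a chamber is specified by naming the vertex of least $m_i$ in each connected set $W$. That is the same as naming the vertex of each $\Delta_W$ at which the linear functional $m$ is least. So the chambers are the open maximal cones of the common refinement of the normal fans of the $\Delta_W$, which is the normal fan of their sum. Different chambers carry different polynomials. Each chamber is an open cone invariant under translation by $\one$, so its nonnegative lattice points determine its polynomial.
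\end{proof}

The formula for $\chi_\Gamma$ in \cite[Corollary 1.2]{FZ} is a polynomial on each of the $n!$ cones on which the $m_i$ have a fixed order. For a complete graph all of these pieces are needed. For a path they merge into exactly $\frac1{n+1}\binom{2n}{n}$ pieces, one for each vertex of the classical associahedron.

\end{document}
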